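# Exact speed and line shape of sound in Bose gases with speckle disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound is a direct probe of superfluidity, but in strong speckle disorder its behavior is known mainly from simulations. We solve the long-wavelength linear response of a two-dimensional Gross–Pitaevskii condensate without expanding in the disorder. We prove that the hydrodynamic relation between sound speed, superfluid fraction and compressibility is exact at every disorder strength, and that isotropic speckle never makes the superfluid fraction vanish. For stripe-like speckle we also determine the full line shape, provided a moment of the inverse density is finite. At any nonzero angle to the stripes, the line is a Lorentzian of width proportional to $q^2$. Along the stripes, where the gas is fully superfluid, it has a universal non-Lorentzian form and a larger width, proportional to $q^{5/3}$. Both prefactors are given exactly by ground-state fluctuations.

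## I. Introduction

Zero-temperature superfluid hydrodynamics expresses the speed of sound through the superfluid fraction $f_s$, the compressibility $\kappa$ and the mean density $\bar n$:

$$mc^2=f_s/(\bar n\kappa).\tag{1}$$

This relation has been used to measure $f_s$ in optical lattices [1]. For random potentials, the speed and damping of sound are known to second order in the disorder [2–4]. Recent work on $f_s$ treats finite temperature at the same order [5] and Leggett's bounds in composite potentials [6]. In one dimension, strong disorder creates weak links that alter the phonons and eventually destroy superfluidity [7–9].

Geier *et al.* [10] simulated a two-dimensional condensate in speckle disorder. They found Eq. (1) accurate well beyond the perturbative regime, but saw it fail at strong disorder, particularly for stripes. Their analytical damping rate is of second order and vanishes for propagation along the stripes. It remained open whether Eq. (1) is exact, and which law governs the damping beyond weak disorder.

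In this article we prove Eq. (1) for isotropic and stripe speckle of any strength, and we obtain nonperturbative line shapes for stripes in every direction. The central finding is that long waves are damped *most strongly along the stripes*.

Several ideas come from other fields. The variational treatment of Eq. (1) follows stochastic homogenization [11]. Diffusion limits are classical for acoustic waves in layered media with prescribed, rapidly mixing coefficients [12]. A link between attenuation and static fluctuations has been tested numerically in glasses [13]. A length proportional to $q^{-4/3}$ is known for light at critical incidence on random layers [14], and the white-noise spectral function that we encounter is Halperin's [15]. These results do not cover the condensate, whose wave equation is of fourth order. Its coefficients come arbitrarily close to zero and depend nonlinearly on an unbounded field with long-range correlations.

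Sections II and III define the disorder and the response functions. Sections IV and V state the results for isotropic and stripe disorder, and Sec. VI concludes. The proofs are in Appendices A–E.

## II. Speckle disorder

We use the infinite-system form of the potential of Ref. [10]. It is $V=|A|^2$, where $A$ is a centered circular Gaussian field with

$$\mathbb E[A(\mathbf r)A^*(0)]=V_0\prod_{i=1}^d\operatorname{sinc}(r_i/\sigma),\qquad \operatorname{sinc}x=\frac{\sin\pi x}{\pi x}.\tag{2}$$

Here $\mathbb E$ is the disorder average. Isotropic disorder has $d=2$. Stripe disorder has $d=1$, so that $V$ depends only on $x$ while the gas remains two-dimensional. The covariance operator is $V_0\sigma^d\Pi$, where $\Pi$ projects onto wave vectors with $|k_i|\le\pi/\sigma$.

We call a random field *stationary* if it is a translation-covariant function of $A$.

## III. Theoretical methods

We set $\hbar=m=1$ and absorb the coupling $g$ into the density, so that $n$ stands for $g|\Psi|^2$.

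### A. Stationary Gross–Pitaevskii equation

For each $\mu>0$, the equation

$$-\tfrac12\nabla^2\psi+(V+n)\psi=\mu\psi,\qquad n=\psi^2,\tag{3}$$

has exactly one stationary solution with $0<\psi\le\sqrt\mu$ (Appendix A). We write $\bar n=\mathbb En$ and introduce

$$L_-=-\tfrac12\nabla^2+V+n-\mu,\qquad L_+=L_-+2n.$$

These operators act on stationary fields multiplied by $e_{\mathbf q}=e^{i\mathbf q\cdot\mathbf r}$, with scalar product $\langle a,b\rangle=\mathbb E[a^*b]$. We also use the norm $\|b\|_-^2=\langle b,L_+^{-1}b\rangle$.

A weak probe potential $e_{\mathbf q}$ changes $\psi$ by $-L_+^{-1}\psi e_{\mathbf q}$. The compressibility, defined by the long-wavelength static response, is therefore given by

$$\bar n^2\kappa\equiv\bar w=\lim_{q\to0}2\|\psi e_{\mathbf q}\|_-^2.\tag{4}$$

The energy of a phase twist defines the superfluid fraction,

$$\bar nf_s(\hat{\mathbf q})=\inf_{\varphi\in\mathcal C}\mathbb E\big[n|\hat{\mathbf q}+\nabla\varphi|^2\big],\tag{5}$$

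where $\mathcal C$ consists of the smooth bounded stationary fields with $\mathbb E|\nabla\varphi|^2<\infty$.

### B. Time-dependent Gross–Pitaevskii equation

As in Ref. [10], the probe is switched off at $t=0$. In linear response, the real part $a$ of the fluctuation of $\psi$ obeys $\ddot a=-L_-L_+a$. Thus $b=L_+a$ starts at rest from $-\psi e_{\mathbf q}$ and obeys $\ddot b=-\mathcal Lb$. The operator $\mathcal L=L_+L_-$ is self-adjoint for the norm $\|\cdot\|_-$.

The averaged density modulation, normalized to its initial value, is

$$R_{\mathbf q}(t)=\int\cos(\omega t)\,\nu_{\mathbf q}(d\omega).\tag{6}$$

Here $\nu_{\mathbf q}$ is the normalized spectral measure of $\sqrt{\mathcal L}$ in the vector $\psi e_{\mathbf q}$. It is proportional to $S(\mathbf q,\omega)\,d\omega/\omega$, with $S$ the dynamic structure factor, and we call it the line shape.

All limits $q\to0$ below are taken at fixed $V_0$, $\sigma$, $\mu$ and direction $\hat{\mathbf q}$.

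## IV. Results: two-dimensional disorder

**Theorem 1.** *Let $V_0,\sigma,\mu>0$ be arbitrary.*

*(a) For both isotropic and stripe disorder, $0<\bar w\le1$. As $q\to0$, the distribution of $\omega/q$ under $\nu_{\mathbf q}$ converges to a point mass at*

$$c=\sqrt{\bar nf_s(\hat{\mathbf q})/\bar w}.$$

*In particular, $R_{\mathbf q}(t/q)\to\cos ct$.*

*(b) For isotropic disorder, $f_s$ is independent of direction and strictly positive.*

In isotropic speckle, a single sound mode therefore exhausts the compressibility sum rule, obeys Eq. (1), and survives for a diverging number of periods. The breakdown seen at finite wavelength in Ref. [10] does not persist as $q\to0$. Likewise, the loss of superfluidity seen in mean-field calculations [16] cannot be a true transition within this model, although $f_s$ may become extremely small.

## V. Results: one-dimensional disorder

### A. Superfluid fraction and speed of sound

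Let $\mathbf q=q(\cos\alpha,\sin\alpha)$, so that $\alpha=\pi/2$ points along the stripes. Equation (5) reduces to Leggett's formula [17], and Theorem 1 gives

$$f_x=\frac1{\bar n\,\mathbb E[1/n]},\qquad c^2=c_y^2\,(f_x\cos^2\alpha+\sin^2\alpha),\qquad c_y^2=\frac{\bar n}{\bar w}.\tag{7}$$

Superflow across the stripes thus requires $\mathbb En^{-1}<\infty$. Unlike in the isotropic case, it can be lost altogether.

**Proposition 1.** *There is an absolute constant $C_0$ such that $f_x=0$ whenever $V_0>\mu+C_0/\sigma^2$. On the other hand, $\mathbb En^{-p}<\infty$ whenever*

$$p^2<\frac2{V_0\sigma^2}\sup_{0<s<1}s\Big[\frac{s\mu}{V_0}+\ln(1-s)\Big].\tag{8}$$

The next two theorems need $p>3$ and $p>1$, respectively. For the shortest correlation length of Ref. [10], $\sigma^2\bar n=1/4$, the crude bound $\mu\ge\bar n$ in Eq. (8) already guarantees these conditions for $V_0\le\bar n/3$ and $V_0\le\bar n/2$. The theorems use only the moment conditions, not Eq. (8).

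### B. Damping across the stripes and at oblique angles

Let $w(x)=\partial n(x)/\partial\mu$ be the local linear response to a uniform shift of the chemical potential. Its mean is $\bar w$. Define three centered fields and their integrated covariance:

$$\epsilon_n=\frac n{\bar n}-1,\quad\epsilon_w=\frac w{\bar w}-1,\quad\epsilon_s=\frac{\bar nf_x}n-1,\qquad\Delta[\epsilon]=\int dx\,\mathbb E[\epsilon(x)\epsilon(0)].\tag{9}$$

The average of $\epsilon$ over a wide slab of width $L$ has variance $\simeq\Delta[\epsilon]/L$. These quantities therefore measure the sample-to-sample fluctuations of the density, the compressibility and the Leggett integral.

**Theorem 2.** *Suppose $\mathbb En^{-p}<\infty$ for some $p>3$, and let $\cos\alpha\neq0$. Put $\beta=f_xc_y^2\cos^2\alpha/c^2$ and*

$$\gamma_{\mathbf q}=\frac{c\,q^2|\cos\alpha|}{4\beta}\Big\{\Delta[\epsilon_w-(1-\beta)\epsilon_n]+\beta^2\Delta[\epsilon_s]\Big\}.\tag{10}$$

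*Then $0<\gamma_{\mathbf q}<\infty$, and the distribution of $E=(\omega-cq)/\gamma_{\mathbf q}$ converges to $dE/[\pi(1+E^2)]$. Consequently, uniformly for bounded $\gamma_{\mathbf q}t\ge0$,*

$$R_{\mathbf q}(t)=e^{-\gamma_{\mathbf q}t}\cos(cqt)+o(1).$$

As a check, first-order perturbation theory at long wavelength gives $\epsilon_s=-\epsilon_n=(V-V_0)/\bar n$ and $\epsilon_w=0$. Equation (10) then becomes

$$\frac{\gamma_{\mathbf q}}{cq}\simeq\frac{q\sigma V_0^2}{4\bar n^2}\,\frac{\sin^4\alpha+\cos^4\alpha}{|\cos\alpha|}.\tag{11}$$

At $\alpha=0$ this is the one-dimensional rate of Ref. [10]. The angular dependence differs because the final formula of that work evaluates the disorder spectrum at the outgoing wave vector instead of the momentum transfer. The coefficient of $q^2$ in fact diverges as $\alpha\to\pi/2$, which signals a different exponent.

### C. Damping along the stripes

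Let $\mathcal I$ be the spatial integral of the squared local time, at time 1, of a Brownian motion with generator $d^2/dx^2$.

**Theorem 3.** *Suppose $\mathbb En^{-p}<\infty$ for some $p>1$, and let $\mathbf q$ point along the stripes. Put $\Delta=\Delta[\epsilon_n-\epsilon_w]$ and*

$$\Gamma_q=\tfrac12\,c_y\,f_x^{-1/3}\Delta^{2/3}q^{5/3}.\tag{12}$$

*Then $0<\Delta<\infty$, and the distribution of $E=(\omega-c_yq)/\Gamma_q$ converges to a parameter-free law $P$ given by*

$$\Phi(\tau)\equiv\int e^{-iE\tau}P(dE)=\mathbb E\exp\Big[-\frac{1-i}{\sqrt8}\,\tau^{3/2}\mathcal I\Big],\qquad\tau\ge0.\tag{13}$$

*Consequently, uniformly for bounded $\Gamma_qt\ge0$,*

$$R_{\mathbf q}(t)=\operatorname{Re}\big[e^{-ic_yqt}\Phi(\Gamma_qt)\big]+o(1).$$

The hypothesis is only slightly stronger than $f_x>0$, which is the case $p=1$. The envelope tends to zero at long times. Since $\mathbb E\mathcal I=4/(3\sqrt\pi)$, it begins as

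$$|\Phi(\tau)|=1-\frac{\sqrt2}{3\sqrt\pi}\tau^{3/2}+O(\tau^3),$$

which is neither exponential nor Gaussian.

The law $P$ is the zero-momentum spectral function of a particle in a white-noise potential [15]. Physically, different groups of stripes have slightly different sound speeds. The transverse stiffness $f_x$ keeps them in phase only over a width $(f_x^2/\Delta q^4)^{1/3}$, and wider samples dephase.

The quality factor accordingly scales as $q^{-2/3}$ along the stripes and as $q^{-1}$ in all other directions. Reference [10] mentions damping along the stripes as a nonlinear effect. Theorem 3 shows that it is present in linear response.

## VI. Conclusion

Within Gross–Pitaevskii theory, Eq. (1) is exact at long wavelength for speckle of any strength. Strong stripe disorder can block superflow, whereas isotropic disorder cannot. For stripes, static fluctuations also fix the entire sound line, so Eqs. (10) and (12) can be tested without dynamical fitting parameters.

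These results concern an infinite system in linear response, and they do not estimate how small $q$ must be. We have not determined the damping coefficient for isotropic disorder, or the stripe line shapes when the moment conditions fail. Quantum fluctuations, which can produce a Bose glass, lie outside the model.

## Appendix A: The condensate

Below, $C$ and $c_0$ are positive constants that may change from line to line, and $\|F\|_s=(\mathbb E|F|^s)^{1/s}$. We use Gaussian concentration, Anderson's inequality, the Cameron–Martin formula and the Gaussian correlation inequality [18]. We also use the Poincaré inequality

$$\|F-\mathbb EF\|_s\le C_s\big\|\,\|\mathcal DF\|_{L^2}\big\|_s,\qquad s\ge1,\tag{A1}$$

where $\mathcal D_yF$ is the gradient of $F$ with respect to $A(y)$.

**Construction.** Let $\psi_M$ be the positive solution of Eq. (3) in the ball of radius $M$, with boundary value $\sqrt\mu$. The constant $\sqrt\mu$ is a supersolution. By the comparison principle for the logistic equation, $\psi_M$ decreases to the largest solution $\psi$ with $0\le\psi\le\sqrt\mu$. Maximality makes $\psi$ stationary.

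Tile $\mathbb R^d$ by cubic cells of side $2\pi/\sqrt\mu$. Let $\phi_k$ be the normalized Dirichlet ground state of cell $k$, so that $\int|\nabla\phi_k|^2\le\mu$. Call the cell a *well* if $\int V\phi_k^2\le\mu/4$.

**Lemma 1.** *Every well contains a point with $n\ge\mu/4$. Among any $N$ given cells, at least $c_0N$ are wells, except with probability $e^{-c_0N}$. This holds with the same constants for any centered Gaussian field of smaller covariance.*

*Proof.* The operator $L_-$ built from $\psi_M$ has a positive solution, so it is nonnegative on test functions. Letting $M\to\infty$ gives, in a well,

$$\int n\phi_k^2\ge\mu-\int V\phi_k^2-\tfrac12\int|\nabla\phi_k|^2\ge\mu/4.$$

Now let $Z=\sum_k(\sqrt\mu/2-\|A\phi_k\|_{L^2})_+$. It is at most $\sqrt\mu/2$ times the number of wells, and it is $C\sqrt N$-Lipschitz in the $L^2$ norm of $A$. Its mean is a positive multiple of $N$, since Gaussian small balls have positive probability. Concentration proves the claim. Reducing the covariance only raises the mean, by Anderson's inequality. ∎

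The strong maximum principle now gives $\psi>0$. Any other positive stationary solution $\psi_1\le\sqrt\mu$ satisfies $\psi_1\le\psi$. Testing each equation with the other solution gives $\mathbb E[\psi\psi_1(\psi^2-\psi_1^2)]=0$, so $\psi_1=\psi$.

**Quadratic forms.** Equation (3) implies $\nabla^2\ln\psi+|\nabla\ln\psi|^2\le2V$. Hence, for any cutoff $\chi$,

$$\int\chi^2|\nabla\ln\psi|^2\le4\int\big(V\chi^2+|\nabla\chi|^2\big).\tag{A2}$$

In particular, $\mathbb E|\nabla\ln\psi|^2<\infty$. By dominated convergence, a smooth bounded field $b$ in the form domain is then approximated in form norm by $b\psi/(\psi+\delta)$ as $\delta\to0$. So $\psi e_{\mathbf q}\mathcal C$ is a form core, and integration by parts gives

$$\langle\psi\theta,L_-\psi\theta\rangle=\tfrac12\mathbb E\big[n|\nabla\theta|^2\big].\tag{A3}$$

From $2n\le L_+\le L_-+2\mu$ and $\langle b,b\rangle^2\le\langle b,L_+b\rangle\|b\|_-^2$ we obtain

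$$\|\psi\theta\|_-^2\le\tfrac12\mathbb E|\theta|^2,\qquad\langle b,b\rangle\le C\big(\langle b,L_-b\rangle+\|b\|_-^2\big).\tag{A4}$$

The form (A3) is therefore closed and densely defined in the Hilbert space with norm $\|\cdot\|_-$. It defines $\mathcal L$.

## Appendix B: The hydrodynamic relation

We prove Theorem 1(a). The formula

$$\|b\|_-^2=\sup_a\big\{2\operatorname{Re}\langle a,b\rangle-\langle a,L_+a\rangle\big\}$$

has two consequences. First, if $e_{\mathbf q}^*b_q\to b$ weakly, then $\liminf\|b_q\|_-\ge\|b\|_-$. To see this, take $a$ to be $e_{\mathbf q}$ times a fixed field. Second, $\|\psi e_{\mathbf q}\|_-\le\|\psi\|_-$, as one sees by replacing $a$ with $|a|$. The limit (4) thus equals $2\|\psi\|_-^2$, which lies in $(0,1]$ by Eq. (A4).

For $s>0$, the spectral theorem gives

$$I_q\equiv\min_b\Big\{\frac{\langle b,L_-b\rangle}{q^2}+s\|b-\psi e_{\mathbf q}\|_-^2\Big\}=\|\psi e_{\mathbf q}\|_-^2\int\frac{s\,\omega^2}{\omega^2+sq^2}\,\nu_{\mathbf q}(d\omega).$$

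We claim that

$$\lim_{q\to0}I_q=\tfrac12\min_t\big\{\bar nf_s|t|^2+s\bar w|t-1|^2\big\}=\frac{\bar w}2\,\frac{sc^2}{c^2+s}.\tag{B1}$$

The trial fields $b=t\psi e_{\mathbf q}(1+iq\varphi)$, with $\varphi\in\mathcal C$, give the upper bound.

For the lower bound, write the minimizers as $\psi\theta_qe_{\mathbf q}$. By Eq. (A4), $\psi\theta_q$ is bounded in mean square, and by Eq. (A3), $\mathbb E[n|\nabla\theta_q|^2]\to0$. Ergodicity forces every weak limit of $\psi\theta_q$ to be $t\psi$ with $t$ constant.

Let $\mathbf F$ be the limit of $\hat{\mathbf q}+\nabla\varphi$ along a minimizing sequence for Eq. (5), in the norm weighted by $n$. It is orthogonal to all gradients, and $\mathbb E[n\mathbf F\cdot\hat{\mathbf q}]=\mathbb E[n|\mathbf F|^2]=\bar nf_s$. Therefore

$$q^{-1}\mathbb E\big[n\mathbf F\cdot(\nabla+i\mathbf q)\theta_q\big]=i\,\mathbb E[n\mathbf F\cdot\hat{\mathbf q}\,\theta_q]\to it\,\bar nf_s.$$

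By Cauchy–Schwarz, the first term of $I_q$ has lower limit at least $\bar nf_s|t|^2/2$. The weak lower semicontinuity shown above bounds the second term. This proves Eq. (B1) for all $s>0$, and the continuity theorem for Stieltjes transforms finishes the proof. ∎

## Appendix C: Superfluid fraction

### 1. Proof of Theorem 1(b)

Equation (5) is a quadratic form with square symmetry, hence isotropic.

Group the cells into blocks of $R\times R$ cells. Call a block *good* if it contains a well and $|A|\le T$ on the surrounding $5\times5$ blocks. Harnack's inequality then gives $n\ge\delta$ on the surrounding $3\times3$ blocks, for a deterministic $\delta>0$.

Fix $N$ blocks. By Lemma 1, the probability that a quarter of them contain no well is at most $2^Ne^{-c_0R^2N/4}$. The sum of the $N$ local suprema of $|A|$ has mean at most $C_RN$. It is $C_R\sqrt N$-Lipschitz on band-limited functions, by the Sobolev and Bernstein inequalities. Choosing first $R$ and then $T$ large, the probability that half of the blocks are bad is therefore at most $2\cdot16^{-N}$.

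Take a square of $N\times N$ blocks, with side $L$. At most $N8^N$ self-avoiding chains of $N$ touching blocks start in its bottom row. With probability tending to one, each chain contains at least $N/2$ good blocks. Every curve from bottom to top then has length at least $L/18$ inside $\{n\ge\delta\}$.

Let $u=x+\varphi$ with $\varphi\in\mathcal C$ real. For almost every level in a range of length $L-2\sup|\varphi|$, the level set of $u$ contains such a curve. The coarea formula gives, within the square,

$$\int_{\{n\ge\delta\}}|\nabla u|\ge\frac L{18}\big(L-2\sup|\varphi|\big).$$

Apply Cauchy–Schwarz, average over the disorder and let $L\to\infty$. The result is $\bar nf_s\ge\delta/18^2>0$. ∎

### 2. Proof of Proposition 1

For $L\ge\sigma$, the correlation inequality shows that $|A|\le\sqrt{V_0}$ on $[-L,L]$ with probability at least $e^{-CL/\sigma}$. Shift $A$ by the band-limited function $\pi\sqrt{V_0}\operatorname{sinc}(x/2L)$, which is at least $2\sqrt{V_0}$ on this interval. By the Cameron–Martin formula, $V\ge V_0$ on $[-L,L]$ with probability at least $e^{-C_1L/\sigma}$, where $C_1$ is absolute.

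For $V_0>\mu$, comparison gives $n(0)\le\mu/\cosh^2(\sqrt{2(V_0-\mu)}\,L)$ on this event. Letting $L\to\infty$ proves the first claim, with $C_0=C_1^2/8$.

For the second claim, suppose $n(0)<\delta<\mu/4$. Let $(x_1,x_2)$ be the component of $\{n<\delta\}$ containing $0$, which is bounded by Lemma 1. The function $u=\psi'/\psi$ satisfies $u'+u^2=2(V+n-\mu)$ and $u(x_1)\le0\le u(x_2)$. For every $\lambda>0$, it follows that

$$p\ln\frac\delta{n(0)}\le p\int_{x_1}^{x_2}|u|\le\int_{x_1}^{x_2}\Big(\frac{\lambda u^2}2+\frac{p^2}{2\lambda}\Big)\le\int_{x_1}^{x_2}\Big[\lambda(V+\delta-\mu)+\frac{p^2}{2\lambda}\Big].$$

The restriction of $\Pi$ to an interval $I$ has eigenvalues in $[0,1]$ and trace $|I|/\sigma$. Hence

$$\mathbb E\exp\Big(\lambda\int_IV\Big)\le(1-s)^{-|I|/\sigma},\qquad s=\lambda V_0\sigma<1.$$

Enlarge $(x_1,x_2)$ to integer endpoints and sum this bound over the endpoints. Under condition (8), the sum converges for a suitable $s$ and small $\delta$. ∎

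## Appendix D: Static fluctuations for stripes

In this appendix $d=1$ and $\mathbb En^{-p}<\infty$ with $p>1$. Statements about $\epsilon_s$ require $p>3$.

### 1. Locality of the response

Let $G$ be the Green function of $-\partial_xn\,\partial_x+4n^2$. Define

$$K(x,y)=4n(x)G(x,y)n(y),\qquad w=\int K(\cdot,y)\,dy,\qquad v=\frac w{2\psi},\qquad h=\frac w{2n}.$$

Then $K=2\psi L_+^{-1}\psi$ and $L_+v=\psi$. Let $N(x,y)$ count the wells between $x$ and $y$. Let $\Omega(x)=1+\int dy/n(y)$, where the integral runs from the cell of $x$ through the next well on its right.

**Lemma 2.** *One has*

$$0<K(x,y)\le Ce^{-c_0N(x,y)}\min\big\{1,\;n(x)\sqrt{\Omega(x)}\big\}.\tag{D1}$$

*All moments of $w$ are finite, and $\mathbb E\sup_{[0,1]}h^{2p'}<\infty$ for $p'<p$. For some $s>2$, each field in Eq. (9) satisfies*

$$\|\mathcal D_y\epsilon(x)\|_s\le Ce^{-c_0|x-y|}.\tag{D2}$$

*Proof.* Since $\psi''\ge-2\mu\psi$, we have $\psi(x\pm t)\ge\psi(x)\cos(\sqrt{2\mu}\,t)$ on the side where $\pm\psi'(x)\ge0$, for $0\le t\le t_0=\pi/(4\sqrt{2\mu})$. Thus $n\ge n(x)/2$ on an interval of length $t_0$ adjacent to $x$.

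Insert this into

$$G(x,x)=\sup_f\frac{f(x)^2}{\int(nf'^2+4n^2f^2)}.$$

With $n\le\mu$ and the Sobolev inequality, we get $G(x,x)\le C/n(x)^2$. Comparing $f(x)$ with its value at a point of the next well where $n\ge\mu/4$ also gives $G(x,x)\le C\Omega(x)$.

For $x<y$, the function $f=G(\cdot,y)$ is positive and increasing, and $(nf')'=4n^2f$. It grows by a fixed factor across any interval of length $t_0$ on which $n\ge\mu/8$, and each well supplies such an interval. By symmetry,

$$G(x,y)\le Ce^{-c_0N(x,y)}\sqrt{G(x,x)G(y,y)}.$$

This proves Eq. (D1), without using any moment assumption.

By Lemma 1, every moment of $e^{-c_0N(x,y)}$ decays exponentially in $|x-y|$. The distance to the next well has an exponential tail, so Hölder's inequality gives $\mathbb E\Omega^{p'}<\infty$. The claims about $w$ and $h$ follow.

Differentiating Eq. (3) and $L_+v=\psi$ gives the kernels

$$\frac{\delta n}{\delta V}=-K,\qquad\frac{\delta n^{-1}}{\delta V}=n^{-2}K,\qquad\frac{\delta w}{\delta V}=3KhK-hK-Kh-\tfrac12Kn^{-1}K.\tag{D3}$$

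Moreover $\mathcal D_y=2A(y)\,\delta/\delta V(y)$. Apart from factors with all moments finite, Eq. (D1) bounds each term of the last kernel by one factor $\sqrt\Omega$, and the middle kernel by $\sqrt\Omega/n$. Hölder's inequality yields Eq. (D2) for $s<2p$ and $s<2p/3$, respectively.

To justify the differentiation, apply the implicit function theorem to $\psi_M$. Since $n_M\ge n$, the bounds above hold uniformly in $M$. The Dirichlet Green functions converge pointwise by monotone convergence of their forms. Dominated convergence and the closedness of $\mathcal D$ allow the limit $M\to\infty$. ∎

### 2. Decay of correlations

**Lemma 3.** *The covariances of the fields (9) are even in $x$ and are $O(|x|^{-3/2})$.*

*Proof.* Evenness follows from reflection symmetry.

Write $A(y)\propto\int e^{iky}d\xi(k)$, where $\xi$ is white noise on $|k|\le\pi/\sigma$. Condition $\epsilon(0)$ on the variables $\int Q\,d\xi$, with $Q$ a polynomial of degree at most $M$. For $|y|\le c_0M$, Taylor's theorem approximates $e^{iky}$ by such polynomials with exponentially small error. The Poincaré inequality in the remaining variables and Eq. (D2) show that conditioning changes $\epsilon(0)$ by at most $Ce^{-c_0M}$ in mean square. Treat the field at $x$ in the same way, using $\int Qe^{ikx}d\xi$.

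Integration by parts and Markov's polynomial inequality bound all correlation coefficients between these two Gaussian families by $CM^2/|x|$. Both conditioned fields are even in $\xi$, so their Hermite expansions start at second order. Their covariance is thus at most $CM^4/x^2$. Choose $M\simeq|x|^{1/8}$. ∎

### 3. White-noise limit

Let $\ell\to\infty$ and $k\to0$ with $k\ell\to\infty$. Let $W_\ell(X)$ be the vector with components

$$\ell^{-1/2}\int_0^{\ell X}\epsilon(x)f(x)\,dx,\qquad f\in\{1,\cos2kx,\sin2kx\}.$$

Denote its increments by $W_\ell(X,X')$ and its second iterated integrals by $\mathbb W_\ell(X,X')$.

We use the following rough-path result [19]. Suppose $(W_\ell,\mathbb W_\ell)$ converges in finite-dimensional distributions to a Brownian motion and its Stratonovich integrals. Suppose also that, for some $s>2$,

$$\|W_\ell(X,X')\|_s\le C|X-X'|^{1/2},\qquad\|\mathbb W_\ell(X,X')\|_{s/2}\le C|X-X'|.\tag{D4}$$

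Then solutions of linear equations driven by $W_\ell$ converge in law, locally uniformly, to the Stratonovich solutions. One may add drivers of tight total variation that converge uniformly to deterministic limits.

**Lemma 4.** *These hypotheses hold.*

*Proof. Gaussian limit.* A linear combination of increments is a sum $F$ of terms $\ell^{-1/2}\int f_\ell\,\epsilon$. The weights are bounded, are supported in $|x|\le C\ell$, and satisfy $\ell^{-1}\int|f_\ell(x+u)-f_\ell(x)|\,dx\to0$ for each $u$. For such weights and any integrable stationary ergodic field $Z$,

$$\mathbb E\Big|\ell^{-1}\int f_\ell\,(Z-\mathbb EZ)\Big|\to0.\tag{D5}$$

This follows from the ergodic theorem after replacing $Z$ by a moving average.

Let $A_t=tA+\sqrt{1-t^2}A'$, with $A'$ an independent copy of $A$. Gaussian integration by parts [20] gives $\mathbb E[F\phi(F)]=\mathbb E[\phi'(F)\,\mathcal T]$ for smooth bounded $\phi$ with bounded derivative, where

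$$\mathcal T=\text{const}\cdot\operatorname{Re}\int_0^1dt\int dy\,(\mathcal D_yF[A])^*\,(\Pi\mathcal DF[A_t])(y).$$

Define the stationary field $Y(y)=\int\mathcal D_y\epsilon(x)\,dx$. By Eq. (D2), each term of $\mathcal DF$ may be replaced by $\ell^{-1/2}f_\ell Y$, with vanishing mean-square error.

Next, $\Pi(f_\ell Y)$ may be replaced by $f_\ell\Pi Y$. Indeed, the spectrum of $f_\ell$ concentrates at zero, and that of $Y$ has no atom at $\pm\pi/\sigma$, since $A$ is mixing in the ergodic-theoretic sense.

Equation (D5), applied to the ergodic pair $(A,A')$, now gives $\mathbb E|\mathcal T-\mathbb E\mathcal T|\to0$. Hence $F$ is asymptotically normal, and Lemma 3 shows that the limiting covariance is Brownian.

*Moment bounds.* Equations (A1) and (D2) give the first bound in Eq. (D4). Since $s>2$, Kolmogorov chaining extends it to the oscillation of $W_\ell$ on $[X,X']$. The product rule gives

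$$|\mathcal D_y\mathbb W_\ell(X,X')|\le C\operatorname*{osc}_{[X,X']}W_\ell\cdot\ell^{-1/2}\sum_\epsilon\int_{\ell X}^{\ell X'}|\mathcal D_y\epsilon(x)|\,dx.\tag{D6}$$

Equation (A1) and Hölder's inequality then bound the centered part of $\mathbb W_\ell$ as required. By Lemma 3, its mean is $O(|X-X'|)$ and converges to half the limiting covariance.

*Iterated integrals.* Take a uniform partition of mesh $\delta$. The full iterated integral equals its left-point Riemann sum plus $\sum_i\mathbb W_\ell(X_i,X_{i+1})$. By Eqs. (A1) and (D6), the centered part of the last sum has $L^{s/2}$ norm at most

$$C\big\|\max_i\operatorname{osc}_iW_\ell\big\|_s\le C\delta^{1/2-1/s}.$$

Let $\ell\to\infty$ and then $\delta\to0$. The limit is the Itô integral plus half the covariance, which is the Stratonovich integral. ∎

### 4. The widths do not vanish

**Lemma 5.** *$\Delta[\epsilon_s]>0$ and $\Delta[\epsilon_n-\epsilon_w]>0$.*

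*Proof.* The preceding proof expresses $\Delta[\epsilon]$ as a positive multiple of

$$\int_0^1dt\,\operatorname{Re}\mathbb E\big[(\Pi Y[A])^*\,\Pi Y[A_t]\big].$$

In the Hermite expansion, the integrand is a sum of squared norms weighted by powers of $t$. Thus $\Delta[\epsilon]=0$ forces $\Pi(A\Sigma)=0$, where $\Sigma(y)=\int dx\,\delta\epsilon(x)/\delta V(y)$.

For $\epsilon_s$, Eq. (D3) gives $\Sigma>0$. Then $\mathbb E[A^*\Pi(A\Sigma)]=\mathbb E[V\Sigma]>0$, which proves the first claim.

For $\epsilon_n-\epsilon_w$, Eq. (D3) gives

$$\Sigma=-w/\bar n+\big[hw+2Kh-3K(hw)\big]/\bar w,$$

where $K$ now acts on the function that follows it. Suppose $\Pi(A\Sigma)=0$. Choose a real $f\neq0$ with spectrum inside the band and $|f(y)|\le Ce^{-\sqrt{|y|}}$. Then $\int fA\Sigma=0$ almost surely.

The sampling series $A=\sum_jA(j\sigma)\operatorname{sinc}(y/\sigma-j)$ has independent coefficients. Form $A_R$ by multiplying those with $|j|\le R$ by $R^{-1/4}$. Its law is equivalent to that of $A$. Keeping the constants $\bar n$ and $\bar w$ unchanged, we therefore have

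$$\int f\,R^{1/4}A_R\,\Sigma[A_R]=0\quad\text{almost surely}.\tag{D7}$$

Also, $\mathbb E|R^{1/4}A_R(y)-A(y)|^2\le C(1+|y|)R^{-1/2}$.

Lemma 1 and Eq. (D1) hold uniformly for $A_R$. With Eq. (A2), they bound every moment of $\ln\Omega(y)$ uniformly in $R$ and $y$. A union bound over cells then makes $\sup_y\Omega(y)e^{-|y|^{1/4}}$ tight. Hence $\sup_y|\Sigma[A_R](y)|e^{-|y|^{1/3}}$ is tight, and the tails of the integrals in $\Sigma$ and in Eq. (D7) are uniformly small in probability.

As $R\to\infty$, the potential tends to zero locally. Any local limit of $\psi$ is concave, nonnegative and, by Lemma 1, nonzero. It is thus constant and equal to $\sqrt\mu$. The bounded kernel $K$ then tends to that of the uniform gas. So $w\to1$, $h\to1/(2\mu)$ and $\Sigma[A_R]\to-1/\bar n$ in probability. Equation (D7) gives $\int fA=0$ almost surely, which is false. ∎

## Appendix E: Line shapes

We prove Theorems 2 and 3. Lemmas 3 and 5 already show that the widths are finite and positive.

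Set $\ell=q^{-2}$ for Theorem 2 and $\ell=q^{-4/3}$ for Theorem 3. Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and put

$$\eta=\frac{2c^2q^2}{\sqrt\ell},\qquad z=c^2q^2+\eta\zeta,\qquad\mathcal G_q=\int\frac{\eta\,\nu_{\mathbf q}(d\omega)}{\omega^2-z}.$$

Thus $\mathcal G_q$ is the Stieltjes transform of the law of $(\omega^2-c^2q^2)/\eta$. If this variable converges in law, $\sqrt\ell\,(\omega-cq)/(cq)$ has the same limit. It suffices to find the limit of $\mathcal G_q$. We write $O_P$ and $o_P$ for bounds in probability.

### 1. Resolvent equations

By Lemma 2 and $L_+v=\psi$, the fields $v$, $Vv$ and $v''$ are square integrable. So $ve_{\mathbf q}$ lies in the domain of $L_+$, and $\mathbb Ew=2\|\psi\|_-^2=\bar w$. Expanding the square and using $\|\psi e_{\mathbf q}\|_-^2\le\bar w/2$ gives

$$\|L_+(ve_{\mathbf q})-\psi e_{\mathbf q}\|_-^2\le\tfrac12q^2\,\mathbb Ev^2.$$

Define $b=\eta(\mathcal L-z)^{-1}L_+(ve_{\mathbf q})$, and write $b=\psi\theta$ and $L_+^{-1}b=v\rho$. Then

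$$\mathcal G_q=\bar w^{-1}\mathbb E[w\,e_{\mathbf q}^*\rho]+o(1).\tag{E1}$$

Almost surely, these fields satisfy

$$w(\rho-\theta)=\nabla\cdot(v^2\nabla\rho),\qquad-\nabla\cdot(n\nabla\theta)-zw\rho=\eta we_{\mathbf q}.\tag{E2}$$

Self-adjointness gives $\|b\|_-\le C$ and $\langle b,L_-b\rangle\le Cq^2$. Since $v>0$ solves $L_+v=\psi$, we also have the form inequality $L_+\ge\psi/v$. Together with Eq. (A4), these imply

$$\mathbb E\big[w|\rho|^2+n|\theta|^2+q^{-2}n|\nabla\theta|^2\big]\le C.\tag{E3}$$

### 2. Reduction to a second-order equation

Fix $T$, let $I=[-T\ell,T\ell]$, and put $h_*=1+\max_{2I}h$. Lemma 2 and a union bound give $h_*^2=O_P(\ell^{1/p'})$ for $p'<p$.

Take a cutoff $\chi$ equal to 1 on $I$ and supported in $2I$, with $|\chi'|\le C/\ell\le Cq$. Test the first of Eqs. (E2) with $\chi^2(\rho-\theta)^*$. Cauchy–Schwarz gives

$$\int\chi^2\big(w|\rho-\theta|^2+v^2|\nabla\rho|^2\big)\le\int v^2\big(\chi|\nabla\theta|+2|\chi'||\rho-\theta|\big)^2=O_P(h_*^2q^2\ell).\tag{E4}$$

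The last step uses $v^2=h^2n=hw/2$ and Eq. (E3).

Drop the factor $e^{iq_yy}$ and set $j=n\theta'+zv^2\rho'$. Equations (E2) give

$$\theta'=\frac jn+E_1,\qquad j'=(q_y^2n-c^2q^2w)\theta-\eta w(\zeta\theta+e^{iq_xx})+E_2,\tag{E5}$$

with $E_1=-zh^2\rho'$ and $E_2=zq_y^2v^2\rho$. Equations (E3) and (E4), together with $\int_I(1/n+w)=O_P(\ell)$, imply

$$\int_I|E_1|=O_P(q^3\ell h_*^2),\qquad\int_I|E_2|=O_P(q^4\ell h_*).\tag{E6}$$

We now pass to the variable $X=x/\ell$.

*Oblique directions.* By reflection, assume $k=q_x>0$. Define $\mathbf u=(u_+,u_-)$ by

$$\theta=u_+e^{ikx}+u_-e^{-ikx},\qquad j=ik\bar nf_x\big(u_+e^{ikx}-u_-e^{-ikx}\big).$$

Put $\lambda=\cos\alpha/\beta$ and $\epsilon_\pm=\epsilon_w-(1-\beta)\epsilon_n\pm\beta\epsilon_s$. Without $E_1$ and $E_2$, Eq. (E5) reads

$$\frac{du_\pm}{dX}=\pm i\lambda\Big[\frac{\sqrt\ell}2\big(\epsilon_+u_\pm+\epsilon_-e^{\mp2ikx}u_\mp\big)+\frac w{\bar w}e^{\mp ikx}\big(\zeta\theta+e^{ikx}\big)\Big].\tag{E7}$$

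By Eq. (E6), the omitted forcing has $L^1$ norm $O_P(qh_*^2)$. This vanishes because we may take $p'>2$.

*Along the stripes.* Define $\mathbf u=(\theta,J)$ with $J=\ell j$. Without $E_1$ and $E_2$,

$$\frac{d\theta}{dX}=\frac Jn,\qquad\frac{dJ}{dX}=\bar n\sqrt\ell\,(\epsilon_n-\epsilon_w)\theta-2c_y^2w(\zeta\theta+1).\tag{E8}$$

Here the omitted forcing is $O_P(q^{5/3}h_*^2+q^{4/3}h_*)$, which vanishes for $p'=1$.

### 3. Passage to the limit

By Lemma 4 and Eq. (D5), the fundamental matrices and particular solutions of Eqs. (E7) and (E8) converge jointly in law. These matrices have determinant one. Duhamel's formula therefore shows that the omitted forcing changes $\mathbf u$ by $o_P(1)$, uniformly on $[-T,T]$.

The initial value $\mathbf u(0)$ is tight. Indeed, Eq. (E3) gives $\int_0^1n|\theta|^2dX=O_P(1)$. On homogeneous solutions, this integral is a quadratic form in $\mathbf u(0)$ that converges in law to a positive definite form.

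Along a subsequence, $\mathbf u$ thus converges jointly with the noise to a pathwise solution of the limiting equation. The limit process $|\mathbf u(X)|$ has a translation-invariant law, since this holds before the limit.

By stationarity, the expectation in Eq. (E1) equals that of the spatial average

$$\frac1{2T\ell\bar w}\int_Iw\,e_{\mathbf q}^*\rho\,dx.$$

This average is bounded in $L^{3/2}$ uniformly in $q$ and $T$, by Eq. (E3) and the moments of $w$. Equation (E4) lets us replace $\rho$ by $\theta$ in probability. Hence every subsequential limit $\mathcal G$ of $\mathcal G_q$ satisfies, for all $T$,

$$\mathcal G=\mathbb E\Big[\frac1{2T}\int_{-T}^Tu_1\,dX\Big],\tag{E9}$$

where $u_1$ is the first component of $\mathbf u$. These averages are uniformly integrable in $T$. We evaluate them as $T\to\infty$.

### 4. The Lorentzian line

The limit of Eq. (E7) is

$$\begin{aligned}du_+&=i\lambda\big[(\zeta u_++1)\,dX+u_+\circ dB_0+u_-\circ dB_1^*\big],\\du_-&=-i\lambda\big[\zeta u_-\,dX+u_-\circ dB_0+u_+\circ dB_1\big].\end{aligned}$$

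The Brownian motions are independent, with $B_0$ real and $B_1$ circular. Their variances per unit length are $\Delta[\epsilon_+]/4$ and $\Delta[\epsilon_-]/4$. Every solution obeys

$$\frac d{dX}\big(|u_+|^2-|u_-|^2\big)=-2\lambda\operatorname{Im}\zeta\,|\mathbf u|^2+2\lambda\operatorname{Im}u_+,\tag{E10}$$

with the last term absent for the homogeneous system.

By Eq. (E10), there is a unique solution $\mathbf u^T$ with $u_+^T(-T)=u_-^T(T)=0$. The same identity gives

$$\int_{-T}^T|\mathbf u^T|^2\le\frac{2T}{(\operatorname{Im}\zeta)^2},\qquad\int_{-T}^T|\mathbf u-\mathbf u^T|^2\le\frac{|u_+(-T)|^2+|u_-(T)|^2}{2\lambda\operatorname{Im}\zeta}=O_P(1).$$

We may therefore replace $\mathbf u$ by $\mathbf u^T$ in Eq. (E9) as $T\to\infty$.

At a point $X$, the left boundary condition implies $u_+^T=r_+u_-^T+U_+$, and the right one implies $u_-^T=r_-u_+^T+U_-$. Equation (E10) gives $|r_\pm|<1$, so

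$$u_+^T=\frac{U_++r_+U_-}{1-r_+r_-}.$$

The pair $(r_+,U_+)$ depends only on the noise to the left of $X$, and $(r_-,U_-)$ only on the noise to the right. Rotating the phase of $B_1$ on the right preserves the law and multiplies $r_-$ and $U_-$ by that phase. Averaging over the phase gives $\mathbb Eu_+^T=\mathbb EU_+$ for almost every $X$.

Substitution into the system gives

$$\begin{aligned}dr_+&=i\lambda\big[2\zeta r_+\,dX+2r_+\circ dB_0+dB_1^*+r_+^2\circ dB_1\big],\\dU_+&=i\lambda\big[(\zeta U_++1)\,dX+U_+\circ dB_0+r_+U_+\circ dB_1\big],\end{aligned}$$

with zero values at $-T$. Convert the second equation to Itô form. Its stochastic integrals are martingales because $|r_+|<1$. Hence

$$\frac d{dX}\mathbb EU_+=i\lambda\big[(\zeta+i\hat\gamma)\,\mathbb EU_++1\big],\qquad\hat\gamma=\frac\lambda8\big(\Delta[\epsilon_+]+\Delta[\epsilon_-]\big).$$

It follows that $\mathcal G=-1/(\zeta+i\hat\gamma)$, the Stieltjes transform of a Lorentzian of half-width $\hat\gamma$. By the parallelogram law, $cq^2\hat\gamma$ equals the rate (10). This proves Theorem 2. ∎

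### 5. The line along the stripes

The limit of Eq. (E8) is

$$(H-\zeta)\theta=1,\qquad H=\tfrac12\big(-f_x\partial_X^2+\sqrt\Delta\,\dot B\big),$$

where $\dot B$ is standard white noise. On $[-T,T]$ with Dirichlet conditions, the quadratic form of $H$ defines a self-adjoint operator $H_T$. Its semigroup is given by the Feynman–Kac formula, with the potential integrated against Brownian local time [21].

Let $\chi$ vanish at $\pm T$ and equal 1 on $[-T+1,T-1]$. Translation invariance of the law of $|\mathbf u|$ gives $\|(H_T-\zeta)\chi\theta-1\|_{L^2}=O_P(1)$. Therefore $\|\theta-(H_T-\zeta)^{-1}1\|_{L^2}=O_P(1)$, and Eq. (E9) becomes

$$\mathcal G=\lim_{T\to\infty}\mathbb E\Big[\frac1{2T}\int_{-T}^T(H_T-\zeta)^{-1}1\,dX\Big].$$

Measuring $X$ in units of $(f_x^2/\Delta)^{1/3}$ turns $H$, in law, into $\frac12f_x^{-1/3}\Delta^{2/3}(-\partial^2+\dot B)$. Multiplying this prefactor by $c_yq/\sqrt\ell$ gives $\Gamma_q$.

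Let $P_T$ be the averaged spectral measure of the Dirichlet operator $-\partial^2+\dot B$ in the normalized constant function. Average the Feynman–Kac formula over the noise and use Brownian scaling. For every $s>0$, dominated convergence gives

$$\int e^{-sE}P_T(dE)\to\mathbb E\exp\big(\tfrac12s^{3/2}\mathcal I\big).$$

The right side is finite, because $\mathcal I$ is bounded by the maximal local time, which has Gaussian tails. It tends to 1 as $s\to0$. Hence $P_T$ converges weakly to a probability law $P$ with this Laplace transform. Continuation to $s=i\tau$ gives Eq. (13) and proves Theorem 3. ∎

## References

1. G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023).
2. S. Giorgini, L. Pitaevskii and S. Stringari, Phys. Rev. B **49**, 12938 (1994).
3. C. Gaul and C. A. Müller, Phys. Rev. A **83**, 063629 (2011).
4. N. Bilas and N. Pavloff, arXiv:cond-mat/0602622; P. Lugan and L. Sanchez-Palencia, arXiv:1105.0610.
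5. C. A. Müller, arXiv:2602.21380.
6. D. Pérez-Cruz, G. E. Astrakharchik and P. Massignan, arXiv:2603.29603.
7. V. Gurarie, G. Refael and J. T. Chalker, arXiv:0806.2322.
8. L. Fontanesi, M. Wouters and V. Savona, arXiv:0904.3643.
9. M. Könenberg, T. Moser, R. Seiringer and J. Yngvason, arXiv:1407.3568.
10. K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini and S. Stringari, *Superfluidity and sound propagation in disordered Bose gases*, arXiv:2407.17558.
11. V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).
12. J.-P. Fouque, J. Garnier, G. Papanicolaou and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).
13. G. Kapteijns, D. Richard, E. Bouchbinder and E. Lerner, arXiv:2008.08337.
14. E. Bouchaud and M. Daoud, J. Phys. (Paris) **47**, 1467 (1986); K. Kim, arXiv:1708.02021.
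15. B. I. Halperin, Phys. Rev. **139**, A104 (1965).
16. G. E. Astrakharchik, K. V. Krutitsky and P. Navez, Phys. Rev. A **87**, 061601 (2013).
17. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
18. V. I. Bogachev, *Gaussian Measures* (AMS, 1998); T. Royen, arXiv:1408.1028.
19. I. Chevyrev, P. K. Friz, A. Korepanov, I. Melbourne and H. Zhang, arXiv:1903.10418; P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths* (Cambridge, 2010).
20. S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009); I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge, 2012).
21. P. Y. Gaudreau Lamarre, Electron. J. Probab. **26**, 107 (2021).
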